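\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{D^{1,2}(\R^N)}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\spn}{\operatorname{span}}

\title{A short proof of uniqueness and nondegeneracy for the critical Choquard equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
-\Delta u-\mu|x|^{-2}u=\bigl(|\cdot|^{2-N}*|u|^p\bigr)|u|^{p-2}u
\qquad\text{in }\R^N,
\]
with $N\ge3$, $p=\frac{N+2}{N-2}$, and $0<\mu<\frac{(N-2)^2}{4}$. Gu and Yang recently showed that its positive finite energy solutions are the dilations of a single nondegenerate extremal. We give a shorter, self-contained proof in the full parameter range. On the cylinder, the profiles of a radial solution and of its Newton potential are log-concave. Uniqueness then follows from a monotone change of variable and the arithmetic-geometric mean inequality, and radial nondegeneracy follows from the signs in a linear ordinary differential system. The proof uses no asymptotic expansion of the solution or of the kernel elements.
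\end{abstract}

\section{Introduction and main results}

This paper concerns the critical Choquard equation
\begin{equation}\label{eq1.1}
-\Delta u-\mu\frac{u}{|x|^2}=(K_N*|u|^p)|u|^{p-2}u\quad\text{in }\R^N,
\end{equation}
where
\[
N\ge3,\qquad K_N(x)=|x|^{2-N},\qquad p=\frac{N+2}{N-2},\qquad
0<\mu<\mu_H=\frac{(N-2)^2}{4}.
\]
Gu and Yang \cite{GuYang} classified its positive finite energy solutions and computed the kernel of the linearized operator. Their argument requires the precise behavior at infinity of the solution and of the linearized solutions, in three parameter regimes. We prove the same theorem without this information. The main new step is to compare two solutions by transporting the interaction density of one onto that of the other.

We work in $\D$, the completion of $C_c^\infty(\R^N)$ for the norm $\|\nabla u\|_2$, and all functions are real. Following \cite{GuYang}, write
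\[
a=\frac{N-2}{2},\qquad \nu=\sqrt{a^2-\mu},\qquad 2^*=\frac{2N}{N-2},
\]
and
\[
Q_\mu(u)=\int_{\R^N}\bigl(|\nabla u|^2-\mu|x|^{-2}u^2\bigr),\qquad
D(u)=\int_{\R^N}(K_N*|u|^p)|u|^p.
\]
A finite energy solution is a weak solution of \eqref{eq1.1} in $\D$. An extremal is a function attaining
\begin{equation}\label{eq1.2}
S_\mu=\inf_{u\in\D\setminus\{0\}}\frac{Q_\mu(u)}{D(u)^{1/p}}.
\end{equation}

For the classical Choquard equation in $\R^3$, which has a mass term, uniqueness of the minimizer is due to Lieb \cite{Lieb}, nondegeneracy to Lenzmann \cite{Lenzmann}, and the classification of positive solutions to Ma and Zhao \cite{MaZhao}. Wide ranges of subcritical powers and Riesz orders were treated recently by Fan, Li, and Zhang \cite{FanLiZhang} and by Xia, Zhang, and Zhang \cite{XiaZhangZhang}. Both papers prove nondegeneracy first and deduce uniqueness, by continuation and by a minimax argument, respectively.

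For the local critical equation with a Hardy potential, the positive finite energy solutions are explicit. They were classified by Terracini \cite{Terracini}, and their linearization was analyzed by Dancer, Gladiali, and Grossi \cite{DGG}. The earlier work on existence, symmetry, and decay for \eqref{eq1.1} in low dimensions is reviewed in \cite[Section 1]{GuYang}.

For a positive solution $U$, let $\Lambda U=aU+x\cdot\nabla U$ and
\begin{equation}\label{eq1.3}
L_\mu\Phi=-\Delta\Phi-\mu|x|^{-2}\Phi-(p-1)(K_N*U^p)U^{p-2}\Phi
-p\bigl(K_N*(U^{p-1}\Phi)\bigr)U^{p-1}.
\end{equation}
The equation $L_\mu\Phi=0$ is meant in the weak sense. The following statement is \cite[Theorem 1.1]{GuYang}.

\begin{theorem}\label{Thm1.1}
Let $N\ge3$ and $0<\mu<\mu_H$. The infimum \eqref{eq1.2} is attained by a positive solution $U_\mu$ of \eqref{eq1.1}. The positive finite energy solutions of \eqref{eq1.1} are exactly the functions
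\[
U_{\mu,\lambda}(x)=\lambda^aU_\mu(\lambda x),\qquad\lambda>0,
\]
and the extremals are exactly their nonzero real multiples. The linearization at $U_\mu$ satisfies
\begin{equation}\label{eq1.4}
\ker_{\D}L_\mu=\spn\{\Lambda U_\mu\}.
\end{equation}
\end{theorem}

In the variable $t=\log|x|$, a radial solution and its Newton potential correspond, up to constant factors, to a solution of
\begin{equation}\label{eq1.5}
-v''+\nu^2v=wv^{p-1},\qquad -w''+a^2w=v^p\qquad\text{on }\R.
\end{equation}
We call a solution $(v,w)\in H^1(\R)^2$ with $v,w>0$ a \emph{profile}. Our treatment of \eqref{eq1.5} uses no relation between its parameters.

\begin{theorem}\label{Thm1.2}
Let $a,\nu>0$ and $p>1$ be arbitrary. Up to translation, \eqref{eq1.5} has exactly one profile $(v,w)$. Its components are strictly log-concave and have a common center of symmetry. The $H^1(\R)^2$ solutions of the linearized system are the multiples of $(v',w')$.
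\end{theorem}

For $p=2$, uniqueness and nondegeneracy go back to Lopes \cite{Lopes}, who obtained uniqueness by continuation. An, Chern, and Shi \cite{AnChernShi} studied this case by oscillation methods, and Chen and Wang \cite{ChenWang} extended it to higher dimensions. Gu and Yang proved uniqueness and nondegeneracy for all $p>1$ when $\nu\le a$.

We now describe the argument. Given a profile, put
\begin{equation}\label{eq1.6}
\rho=wv^p,\qquad
\alpha=\frac{\nu^2v^2-v'^2}{\rho},\qquad
\beta=\frac{a^2w^2-w'^2}{\rho}.
\end{equation}
Conservation of energy and a maximum principle give
\begin{equation}\label{eq1.7}
p\alpha+\beta=2,\qquad 0<\alpha<1,\qquad 0<\beta<1\qquad\text{on }\R.
\end{equation}
The upper bounds express the log-concavity of $v$ and $w$. They allow us to use $p(1-\alpha)$, $p\alpha$, $1-\beta$, and $\beta$ as weights in the arithmetic-geometric mean inequality. After a monotone change of variable, this inequality bounds the energy of any other profile from below, and equality forces a translation. The relations \eqref{eq1.7} also put the linearized system in cooperative form. A Wronskian is then both monotone and integrable on a half-line, and this determines the radial kernel.

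These two arguments replace the moving plane argument on the line, the expansions at infinity in the cases $p\nu<a$, $p\nu=a$, and $p\nu>a$, the comparison of nonlinear trajectories, and the separate treatment of even and odd kernel elements in \cite[Lemmas 2.5, 3.1--3.3, 4.3, 4.5 and Propositions 3.4, 4.4]{GuYang}. We also need no spectral theory for $L_\mu$ and no regularity bootstrap in $\R^N$.

Several ideas come from earlier work. The function $1/\alpha$ is the variable $q$ of \cite{GuYang}. The identity in \eqref{eq1.7} and the positivity of $\alpha,\beta$ appear there, as do the upper bounds at the center of an even profile and the idea of starting a cooperative system from that center. Our Section~2 and Lemma~\ref{Lem4.2} are shortened versions of the corresponding arguments of Gu and Yang, included with full proofs. Mass transport was applied to sharp Sobolev inequalities by Cordero-Erausquin, Nazaret, and Villani \cite{CNV}; see \cite{DELL} for scalar inequalities on the line. Calvez, Carrillo, and Hoffmann \cite{CCH} proved uniqueness for Keller--Segel models by showing, with a transport map and Jensen's inequality, that every radial stationary state is a minimizer. We follow that strategy, and our contribution is to show that \eqref{eq1.7} holds and makes it work for \eqref{eq1.5}. The further results of \cite{GuYang} on stability and on the function $\mu\mapsto S_\mu$ are not discussed here.

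Section~2 reduces \eqref{eq1.1} to \eqref{eq1.5} and constructs an extremal. Section~3 proves \eqref{eq1.7} and uniqueness. Section~4 computes the kernel and completes the proofs of both theorems.

\section{Comparison, symmetry, and existence}

Let $\omega_N=|S^{N-1}|$ and $\kappa_N=(N-2)\omega_N$. Multiplying solutions by $\kappa_N^{1/(2p-2)}$ replaces $K_N$ in \eqref{eq1.1} and \eqref{eq1.3} by the fundamental solution $\Gamma=K_N/\kappa_N$ of $-\Delta$. The same replacement in $D$ does not change the set of extremals. We therefore use $\Gamma$ in place of $K_N$ from now on.

Besides the Sobolev inequality and the Hardy inequality $\mu_H\int|x|^{-2}u^2\le\int|\nabla u|^2$, we use three classical facts.
\begin{itemize}
\item If $h\in L^{2N/(N+2)}(\R^N)$, then $\Gamma*h$ is the unique solution of $-\Delta V=h$ in $\D$. This follows by density from the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiebLoss}.
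\item In any dimension, replacing $u$ by the symmetric decreasing rearrangement of $|u|$ preserves the $L^q$ norms and does not increase $\int|\nabla u|^2$. If $k\ge0$ is radial and nonincreasing, it does not decrease $\int ku^2$ or $\int(k*|u|^p)|u|^p$ \cite[Theorems 3.4, 3.7 and Lemma 7.17]{LiebLoss}.
\item A nonnegative, weakly superharmonic $H^1_{\mathrm{loc}}$ function on a connected open set is either zero or positive almost everywhere \cite[Theorem 8.18]{GT}.
\end{itemize}
By the first fact, a nonnegative $U\in\D$ solves \eqref{eq1.1} if and only if there is $V\in\D$, necessarily $V=\Gamma*U^p$, such that
\begin{equation}\label{eq2.1}
-\Delta U=\mu|x|^{-2}U+VU^{p-1},\qquad -\Delta V=U^p.
\end{equation}

\begin{lemma}\label{Lem2.1}
If $(U,V)\in\D^2$ solves \eqref{eq2.1}, with $U\ge0$ and $U\ne0$, then $0<V\le U$ almost everywhere.
\end{lemma}

\begin{proof}
We have $V=\Gamma*U^p>0$. The difference $h=V-U$ satisfies
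\[
-\Delta h+U^{p-1}h=-\mu|x|^{-2}U\le0.
\]
Testing with $h_+\in\D$ gives $\nabla h_+=0$, so $h_+=0$.
\end{proof}

In particular, $VU^{p-2}\le U^{p-1}\in L^{N/2}(\R^N)$. By the H\"older, Sobolev, and Hardy inequalities, $L_\mu$ is thus bounded from $\D$ to its dual, also when $p<2$.

The next proof is the moving plane method with integral estimates, as in \cite{Terracini,GuYang}. We continue the planes by dominated convergence, as is done for example in \cite{FanLiZhang}. All pointwise statements in the proof hold almost everywhere.

\begin{proposition}\label{Prop2.2}
If $U$ is a positive finite energy solution, then $U$ and $V=\Gamma*U^p$ are radial.
\end{proposition}

\begin{proof}
For $\lambda>0$, let $\Sigma_\lambda=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$, and write $U^\lambda(x)=U(x^\lambda)$ and $V^\lambda(x)=V(x^\lambda)$. The functions
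\[
\xi=(U-U^\lambda)_+\mathbf 1_{\Sigma_\lambda},\qquad
\zeta=(V-V^\lambda)_+\mathbf 1_{\Sigma_\lambda}
\]
belong to $\D$, because both differences have zero trace on $\partial\Sigma_\lambda$. Put $E_\lambda=\{\xi>0\}$ and $m(\lambda)=\int_{E_\lambda}U^{2^*}$.

In $\Sigma_\lambda$ we have $|x^\lambda|<|x|$ and $U^p-(U^\lambda)^p\le pU^{p-1}\xi$. On $E_\lambda$, the bound $V\le U$ gives
\[
\begin{split}
VU^{p-1}-V^\lambda(U^\lambda)^{p-1}
&=V\bigl(U^{p-1}-(U^\lambda)^{p-1}\bigr)+(V-V^\lambda)(U^\lambda)^{p-1}\\
&\le U^p-(U^\lambda)^p+U^{p-1}\zeta\le U^{p-1}(p\xi+\zeta).
\end{split}
\]
Subtract the reflected system from \eqref{eq2.1}, test the two equations with $\xi$ and $\zeta$, and add. The Hardy, H\"older, and Sobolev inequalities yield
\[
\begin{split}
\Bigl(1-\frac{\mu}{\mu_H}\Bigr)\|\nabla\xi\|_2^2+\|\nabla\zeta\|_2^2
&\le\int_{E_\lambda}U^{p-1}\bigl(p\xi^2+(p+1)\xi\zeta\bigr)\\
&\le C_N\,m(\lambda)^{2/N}\bigl(\|\nabla\xi\|_2^2+\|\nabla\zeta\|_2^2\bigr).
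\end{split}
\]
Hence there is $\delta>0$, independent of $\lambda$, such that
\begin{equation}\label{eq2.2}
m(\lambda)<\delta\quad\Longrightarrow\quad\xi=\zeta=0.
\end{equation}

Let $J$ be the set of $\lambda>0$ for which $\xi=\zeta=0$. It contains all large $\lambda$ by \eqref{eq2.2}. It is closed in $(0,\infty)$, since $U^\lambda$ and $V^\lambda$ depend continuously on $\lambda$ in $L^{2^*}$. To see that it is open, let $\lambda\in J$. Then $U^\lambda-U\ge0$ in $\Sigma_\lambda$, and
\[
-\Delta(U^\lambda-U)\ge\mu\bigl(|x^\lambda|^{-2}-|x|^{-2}\bigr)U>0\quad\text{in }\Sigma_\lambda.
\]
Therefore $U^\lambda>U$ in $\Sigma_\lambda$. Every sequence $\lambda_n\to\lambda$ has a subsequence along which $U^{\lambda_n}\to U^\lambda$ pointwise, and hence $\mathbf 1_{E_{\lambda_n}}\to0$ pointwise. By dominated convergence, $m(\lambda')\to0$ as $\lambda'\to\lambda$. Now \eqref{eq2.2} shows that $J$ contains a neighborhood of $\lambda$.

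Thus $J=(0,\infty)$, and letting $\lambda\to0$ gives $U(x_1,x')\le U(-x_1,x')$ for $x_1>0$. The same argument applies in every direction, including the opposite one. So $U$ is invariant under all reflections fixing the origin. It is therefore radial, and so is $\Gamma*U^p$.
\end{proof}

We pass to the cylinder $\Cyl=\R\times S^{N-1}$ by the Emden--Fowler substitution
\begin{equation}\label{eq2.3}
u(r\theta)=r^{-a}v(t,\theta),\qquad t=\log r.
\end{equation}
For $u\in C_c^\infty(\R^N\setminus\{0\})$, one has $-\Delta u=r^{-a-2}(-\partial_t^2-\Delta_\theta+a^2)v$ and
\[
\int_{\R^N}|\nabla u|^2=\int_\Cyl\bigl(v_t^2+|\nabla_\theta v|^2+a^2v^2\bigr),\qquad
\int_{\R^N}|x|^{-2}u^2=\int_\Cyl v^2.
\]
Such functions are dense in $\D$, so \eqref{eq2.3} is an isomorphism from $\D$ onto $H^1(\Cyl)$. Since $ap=a+2$, the positive radial solutions of \eqref{eq2.1} correspond exactly to the profiles of \eqref{eq1.5}.

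For $m>0$, let $k_m(t)=\frac{1}{2m}e^{-m|t|}$ be the Green function of $-\partial_t^2+m^2$, and put
\[
A_m(z)=\int_\R(z'^2+m^2z^2),\qquad B(z)=\int_\R(k_a*|z|^p)|z|^p.
\]

\begin{proposition}\label{Prop2.3}
For all $a,\nu>0$ and $p>1$, system \eqref{eq1.5} has an even profile $(v,w)$ such that $v$ minimizes $A_\nu/B^{1/p}$ on $H^1(\R)\setminus\{0\}$. For the parameters of Theorem~\ref{Thm1.1}, the function $U_\mu(x)=|x|^{-a}v(\log|x|)$ is an extremal and solves \eqref{eq1.1}.
\end{proposition}

\begin{proof}
By rearrangement, there is a minimizing sequence of nonnegative even functions $v_n$, nonincreasing on $(0,\infty)$, with $B(v_n)=1$. It is bounded in $H^1(\R)$, so a subsequence converges weakly and pointwise. Since $2|t|v_n(t)^2\le\|v_n\|_2^2$, we have
\[
v_n(t)\le C\min\{1,|t|^{-1/2}\}\in L^{2p}(\R),
\]
and the subsequence converges in $L^{2p}$. By Young's inequality, $B$ is continuous on $L^{2p}$, so the limit is a minimizer. A positive multiple $v$ of it satisfies $-v''+\nu^2v=wv^{p-1}$ with $w=k_a*v^p$. Then $w>0$ and $v=k_\nu*(wv^{p-1})>0$, so $(v,w)$ is an even profile.

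Rearrangement in $\R^N$ shows that \eqref{eq1.2} may be restricted to radial functions. If $u(x)=|x|^{-a}z(\log|x|)$, then $Q_\mu(u)=\omega_NA_\nu(z)$ and $D(u)=\omega_NB(z)$. This gives the last assertion.
\end{proof}

\section{Uniqueness of positive solutions}

In this section $a,\nu>0$ and $p>1$ are arbitrary, and $(v,w)$ is a profile, not assumed to be even. Both components are smooth. The right sides of \eqref{eq1.5} are in $L^2$, so $v,w\in H^2(\R)$, and $v,w,v',w'$ tend to zero at $\pm\infty$. Define $\rho,\alpha,\beta$ by \eqref{eq1.6}, and put
\[
X=-\frac{v'}{v},\qquad Y=-\frac{w'}{w}.
\]
Testing the equations with $v$ and $w$ gives
\begin{equation}\label{eq3.1}
A_\nu(v)=A_a(w)=\int_\R\rho.
\end{equation}
Differentiating the definitions and using \eqref{eq1.5}, we find
\begin{gather}
\rho'=-(pX+Y)\rho,\qquad(\rho\alpha)'=-2X\rho,\qquad(\rho\beta)'=-2Y\rho,\label{eq3.2}\\
v^2X'=\rho(1-\alpha),\qquad w^2Y'=\rho(1-\beta).\label{eq3.3}
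\end{gather}

\begin{lemma}\label{Lem3.1}
Every profile satisfies $|X|<\nu$, $|Y|<a$, and \eqref{eq1.7}. In particular, $X'>0$ and $Y'>0$.
\end{lemma}

\begin{proof}
Both $v=k_\nu*(wv^{p-1})$ and $w=k_a*v^p$ are convolutions of $k_m$ with positive functions, and $k_m'(t)=-m\operatorname{sgn}(t)k_m(t)$. Hence $|X|<\nu$ and $|Y|<a$, that is, $\alpha,\beta>0$. By \eqref{eq3.2}, the function $\rho(p\alpha+\beta-2)$ is constant. It tends to zero at infinity, so $p\alpha+\beta=2$.

From \eqref{eq3.2} we now get
\[
\alpha'=\alpha(pX+Y)-2X=\alpha Y-\beta X,\qquad\beta'=-p\alpha'.
\]
Both derivatives are bounded, so $\rho\alpha'$ and $\rho\beta'$ tend to zero at $\pm\infty$. Differentiating again gives $\alpha''=(pX+Y)\alpha'+\alpha Y'-\beta X'$. By \eqref{eq3.2} and \eqref{eq3.3}, this reads
\begin{equation}\label{eq3.4}
(\rho\alpha')'=-\frac1p(\rho\beta')'
=\rho^2\left(\frac{\alpha(1-\beta)}{w^2}-\frac{\beta(1-\alpha)}{v^2}\right).
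\end{equation}
Where $\alpha\ge1$, we have $\beta\le2-p<1$ and the right side is positive. Where $\beta\ge1$, we have $\alpha\le1/p<1$ and the right side is negative. Thus, for $\gamma=\alpha$ and for $\gamma=\beta$,
\[
(\rho\gamma')'>0\quad\text{wherever }\gamma\ge1.
\]

Suppose that $\gamma(t_0)\ge1$. Reflecting the profile about $t_0$ if necessary, we may assume $\gamma'(t_0)\ge0$. Then $\rho\gamma'$ is positive immediately to the right of $t_0$. As long as it stays positive, $\gamma$ stays above $1$ and $\rho\gamma'$ increases. So $\rho\gamma'$ is positive and increasing on $(t_0,\infty)$, which contradicts $\rho\gamma'\to0$. Hence $\alpha,\beta<1$, and \eqref{eq3.3} gives $X',Y'>0$.
\end{proof}

\begin{lemma}\label{Lem3.2}
Let $T$ be an increasing smooth diffeomorphism of $\R$, and let $z\in H^1(\R)$ be smooth. Then
\[
A_\nu(z)\ge\int_\R\rho\,(1-\alpha+\alpha T')\Bigl(\frac{z\circ T}{v}\Bigr)^2,\qquad
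A_a(z)\ge\int_\R\rho\,(1-\beta+\beta T')\Bigl(\frac{z\circ T}{w}\Bigr)^2.
\]
\end{lemma}

\begin{proof}
Put $y=z\circ T$. Expanding the square verifies the identity
\[
\frac{y'^2}{T'}+\nu^2y^2T'
=\frac{(y'+XyT')^2}{T'}-(Xy^2)'+\bigl[X'+(\nu^2-X^2)T'\bigr]y^2.
\]
The integral of the left side over $\R$ is $A_\nu(z)$. By \eqref{eq1.6} and \eqref{eq3.3}, the bracket equals $\rho(1-\alpha+\alpha T')/v^2$, which is positive. Also $Xy^2\to0$ at $\pm\infty$, since $X$ is bounded. Discard the square, integrate over $[-L,L]$, and let $L\to\infty$. This proves the first inequality. The second is obtained in the same way with $a,w,Y,\beta$ in place of $\nu,v,X,\alpha$.
\end{proof}

\begin{proposition}\label{Prop3.3}
Any two profiles differ by a translation.
\end{proposition}

\begin{proof}
Let $(v,w)$ and $(\tilde v,\tilde w)$ be profiles, with densities $\rho=wv^p$ and $\tilde\rho=\tilde w\tilde v^p$. Label them so that $\int\rho=M$ and $\int\tilde\rho=cM$ with $0<c\le1$. Since the densities are smooth and positive, the relation
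\[
\int_{-\infty}^{T(t)}\tilde\rho=c\int_{-\infty}^t\rho
\]
defines an increasing smooth diffeomorphism $T$ of $\R$. Put $f=(\tilde v\circ T)/v$ and $g=(\tilde w\circ T)/w$. Differentiating the relation gives
\begin{equation}\label{eq3.5}
f^pg\,T'=c.
\end{equation}
By \eqref{eq3.1} for $(\tilde v,\tilde w)$ and Lemma~\ref{Lem3.2},
\begin{equation}\label{eq3.6}
\begin{split}
(p+1)cM&=pA_\nu(\tilde v)+A_a(\tilde w)\\
&\ge\int_\R\rho\,\bigl[p(1-\alpha)f^2+p\alpha f^2T'+(1-\beta)g^2+\beta g^2T'\bigr].
\end{split}
\end{equation}
The weights $p(1-\alpha)$, $p\alpha$, $1-\beta$, and $\beta$ are positive by Lemma~\ref{Lem3.1}, and their sum is $p+1$. By the weighted arithmetic-geometric mean inequality, the bracket is at least
\[
(p+1)\bigl(f^{2p}g^2(T')^{p\alpha+\beta}\bigr)^{\frac1{p+1}}
=(p+1)\,c^{\frac2{p+1}},
\]
where we used $p\alpha+\beta=2$ and \eqref{eq3.5}. Hence $c\ge c^{2/(p+1)}$. Since $p>1$ and $c\le1$, this forces $c=1$, and the mean inequality is an equality at every point. Thus $f^2=f^2T'=g^2=g^2T'$. It follows that $T'=1$ and, by \eqref{eq3.5}, that $f=g=1$.
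\end{proof}

\section{Nondegeneracy}

Let $(v,w)$ be the even profile of Proposition~\ref{Prop2.3}. For $\sigma\ge0$, consider
\begin{equation}\label{eq4.1}
\begin{split}
-\phi''+(\nu^2+\sigma)\phi&=(p-1)wv^{p-2}\phi+v^{p-1}\psi,\\
-\psi''+(a^2+\sigma)\psi&=pv^{p-1}\phi.
\end{split}
\end{equation}
The coefficients are smooth, and hence so are all weak solutions. For $\sigma=0$ this is the linearization of \eqref{eq1.5}, and $(v',w')\in H^1(\R)^2$ is a solution.

\begin{proposition}\label{Prop4.1}
Let $a,\nu>0$, $p>1$, and $\sigma=0$. Every solution $(\phi,\psi)\in H^1(\R)^2$ of \eqref{eq4.1} is a multiple of $(v',w')$.
\end{proposition}

\begin{proof}
Set
\[
f=\frac\phi v,\qquad g=-\frac\psi w,\qquad
F=v\phi'-v'\phi,\qquad G=w'\psi-w\psi'.
\]
Then $F$, $G$, $\rho f$, and $\rho g$ are integrable on $\R$. Equations \eqref{eq1.5} and \eqref{eq4.1} give
\begin{equation}\label{eq4.2}
f'=\frac{F}{v^2},\qquad g'=\frac{G}{w^2},\qquad G'=\rho(pf+g),
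\end{equation}
and $F'=\rho\bigl(g-(p-2)f\bigr)$. The coefficient of $f$ in the last equation is negative when $p>2$. We correct this sign with the linearized energy
\[
H=pXF-YG-p\rho(1-\alpha)f+\rho(1-\beta)g.
\]
In $H'$, the terms containing $X'$ and $Y'$ cancel those containing $f'$ and $g'$, by \eqref{eq3.3}. By \eqref{eq3.2}, what remains is
\[
\frac{H'}{\rho}=pX\bigl(g-(p-2)f\bigr)-Y(pf+g)+p\bigl((p-2)X+Y\bigr)f+(Y-pX)g=0.
\]
Since $X,Y,\alpha,\beta$ are bounded, $H$ is integrable, and so $H=0$. Use this identity to eliminate $g$ from the equation for $F'$. As $p(1-\alpha)-(p-2)(1-\beta)=(p-1)\beta$, the result is
\begin{equation}\label{eq4.3}
(1-\beta)F'=-pXF+YG+(p-1)\beta\rho f.
\end{equation}

Evenness gives $X(0)=Y(0)=0$, so Lemma~\ref{Lem3.1} gives $Y\ge0$ on $[0,\infty)$. On this half-line, \eqref{eq4.2} and \eqref{eq4.3} form a linear system for $(f,g,F,G)$ with continuous coefficients and nonnegative off-diagonal entries. Such a system preserves nonnegativity of all components. Indeed, positive integrating factors remove the diagonal entries, and then all Picard iterates from nonnegative data are nonnegative.

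It remains to arrange nonnegative data at $t=0$. Since $w''(0)=-w(0)Y'(0)\ne0$, we may subtract a multiple of $(v',w')$ so that $\psi'(0)=0$, that is, $G(0)=0$. We must show that the resulting pair is zero. The identity $H(0)=0$ reads
\[
p\bigl(1-\alpha(0)\bigr)f(0)=\bigl(1-\beta(0)\bigr)g(0).
\]
After changing the sign of the pair if necessary, we thus have $f(0),g(0)\ge0$. The reflection $t\mapsto-t$ preserves \eqref{eq4.1} and these conditions, and it reverses the sign of $F(0)$. So we may also assume $F(0)\ge0$.

Now $f,g,F,G\ge0$ on $[0,\infty)$. By \eqref{eq4.2}, $G$ is nondecreasing there. Being nonnegative and integrable, it vanishes. Hence $pf+g=0$, and so $f=g=0$ on $[0,\infty)$. Uniqueness for the initial value problem gives $\phi=\psi=0$ on $\R$.
\end{proof}

For the nonradial modes we return to the parameters of Theorem~\ref{Thm1.1}. As in \cite[Lemma 4.6]{GuYang}, we compare with the radial derivatives of the solution and of its potential.

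\begin{lemma}\label{Lem4.2}
Let $a,\nu,p$ be as in Theorem~\ref{Thm1.1}, and let $\sigma\ge N-1$. If $(\phi,\psi)\in H^1(\R)^2$ solves \eqref{eq4.1}, then $\phi=0$.
\end{lemma}

\begin{proof}
The functions $\phi_1=e^{-t}(av-v')$ and $\psi_1=e^{-t}(aw-w')$ are positive by Lemma~\ref{Lem3.1}, since $\nu<a$. If $-z''+m^2z=h$, then, because $N-1=2a+1$,
\[
(-\partial_t^2+m^2+N-1)\bigl[e^{-t}(az-z')\bigr]
=e^{-t}\bigl[(a+2)h-h'+2(a^2-m^2)z\bigr].
\]
Applying this to both equations in \eqref{eq1.5} and using $a+2=ap$, we obtain
\begin{equation}\label{eq4.4}
\begin{split}
-\phi_1''+(\nu^2+N-1)\phi_1&=(p-1)wv^{p-2}\phi_1+v^{p-1}\psi_1+2\mu e^{-t}v,\\
-\psi_1''+(a^2+N-1)\psi_1&=pv^{p-1}\phi_1.
\end{split}
\end{equation}

Recall Picone's inequality: if $y>0$ is smooth, $b>0$ is constant, and $-y''+by\ge0$, then
\[
\int_\R\frac{-y''+by}{y}\,z^2\le\int_\R(z'^2+bz^2)\qquad\text{for all }z\in H^1(\R).
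\]
For $z\in C_c^\infty(\R)$ the difference of the two sides is $\int y^2|(z/y)'|^2$, and the general case follows by density and Fatou's lemma. Apply the inequality with $(y,z)=(\phi_1,\phi)$ and $(y,z)=(\psi_1,\psi)$, taking $b$ from \eqref{eq4.4}. Since $\sigma\ge N-1$, we can bound the right sides by testing \eqref{eq4.1} with $\phi$ and $\psi$. The coefficient $wv^{p-2}\le v^{p-1}$ is bounded by Lemma~\ref{Lem2.1}, so the terms containing it are finite and cancel. We are left with
\[
\int v^{p-1}\frac{\psi_1}{\phi_1}\phi^2+\int\frac{2\mu}{a+X}\phi^2\le\int v^{p-1}\phi\psi,
\qquad
\int v^{p-1}\frac{\phi_1}{\psi_1}\psi^2\le\int v^{p-1}\phi\psi.
\]
Add these inequalities and use $2\phi\psi\le\frac{\psi_1}{\phi_1}\phi^2+\frac{\phi_1}{\psi_1}\psi^2$. This gives $\int\frac{2\mu}{a+X}\phi^2\le0$, so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.2}]
Proposition~\ref{Prop2.3} provides an even profile, and Proposition~\ref{Prop3.3} shows that every profile is one of its translates. Strict log-concavity is the statement $X',Y'>0$ in Lemma~\ref{Lem3.1}. The last assertion is Proposition~\ref{Prop4.1}.
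\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Let $U_\mu$ be the extremal of Proposition~\ref{Prop2.3}, with profile $(v,w)$. By Proposition~\ref{Prop2.2}, every positive finite energy solution corresponds to a profile, and by Proposition~\ref{Prop3.3} that profile is a translate of $(v,w)$. Conversely, every translate is a profile. Translation by $\log\lambda$ corresponds to $U_{\mu,\lambda}$, which proves the classification of positive solutions.

Dilations and nonzero constant factors preserve the quotient in \eqref{eq1.2}, so each $cU_{\mu,\lambda}$ with $c\ne0$ is an extremal. If $u$ is any extremal, so is $|u|$, and a positive multiple of $|u|$ solves \eqref{eq1.1}. This solution is positive by Lemma~\ref{Lem2.1}. Hence $|u|=cU_{\mu,\lambda}$ for some $c,\lambda>0$. The quotient $u/U_{\mu,\lambda}$ belongs to $H^1_{\mathrm{loc}}$ on the connected set $\R^N\setminus\{0\}$ and takes only the values $\pm c$. It is therefore constant.

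Finally, $\Phi\in\D$ lies in the kernel of $L_\mu$ if and only if there is $\Psi\in\D$ such that
\[
-\Delta\Phi-\mu|x|^{-2}\Phi=(p-1)(\Gamma*U_\mu^p)U_\mu^{p-2}\Phi+U_\mu^{p-1}\Psi,\qquad
-\Delta\Psi=pU_\mu^{p-1}\Phi.
\]
Transfer $(\Phi,\Psi)$ to $H^1(\Cyl)^2$ by \eqref{eq2.3} and expand in spherical harmonics. The coefficients of a harmonic of degree $\ell$ form an $H^1(\R)^2$ solution of \eqref{eq4.1} with $\sigma=\ell(\ell+N-2)$. For $\ell\ge1$ we have $\sigma\ge N-1$, so Lemma~\ref{Lem4.2} shows that $\Phi$ is radial. By Proposition~\ref{Prop4.1}, it is a multiple of $|x|^{-a}v'(\log|x|)=\Lambda U_\mu$. Conversely, $(v',w')\in H^1(\R)^2$ solves \eqref{eq4.1} with $\sigma=0$, so $\Lambda U_\mu$ belongs to $\D$ and to the kernel. This proves \eqref{eq1.4}.
\end{proof}

\end{document}
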